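\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,body={15.6cm,23cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The scaling limit of the membrane model and of a class\\
of Gaussian interfaces above a hard wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take the centred Gaussian field on $\Z^d$ with precision matrix
$\sum_{j=k}^Kq_j(-\Delta)^j$, where $k\ge2$ and $d\ge 2k+1$, and condition it to be
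nonnegative on a large cube. We determine the scaling limit of its fluctuations. The limit
is the continuum polyharmonic Gaussian field conditioned to vanish on the contact set of an
obstacle problem, a set which lies in the faces of codimension $2k-1$ of the cube. For a
ball, the limit vanishes on the sphere but its slope there is free. The result extends to
the membrane model in the critical dimension four, for small macroscopic cubes, where we
also obtain a coupling on the lattice scale. The main tool is a variance inequality for an
arbitrary Gaussian vector conditioned to be positive.

\medskip\noindent
Keywords: Random Interfaces, Entropic Repulsion, Membrane Model, Obstacle Problem.
\end{abstract}

\section{Introduction and results}

A random interface that may not cross a wall moves away from it, since staying close would
suppress too many of its local fluctuations. This effect is called entropic repulsion
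\cite{LM}. For a Gaussian field $\{\varphi_x\}_{x\in\Z^d}$, the wall is modelled by
conditioning $\varphi$ to be nonnegative on a region of diameter of order $N$. One wants to
know how unlikely this is, how high the interface rises, and how it fluctuates around its
new position.

For the lattice free field in $d\ge3$, the first two questions were answered in \cite{BDZ},
and the local limit of the recentred field was found in \cite{DG}. Much finer results now
exist on the binary tree \cite{FHL} and, for the probability, in the plane \cite{FLW}.
Interfaces with a Hamiltonian of higher order, such as the membrane model, are harder: there
is no random walk representation, and the conditioned measure is not FKG. For these models
the leading order of the probability is due to Sakagawa \cite{Sa} and Kurt \cite{Ku07}, and
in the critical dimension to Kurt \cite{Ku09}. Feldheim, Feldheim and Muirhead \cite{FFM}
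recently obtained the leading order of both the probability and the height for a wide class
of stationary fields.

In the supercritical dimensions these results locate a macroscopic average of the field up
to an error $o(\sqrt{\log N})$. Its fluctuations are polynomially small in $N$. Without a
wall their limit is known for the membrane model \cite{CDH}. With a wall we are not aware of
an earlier limit theorem for any model of higher order. We prove one here.

Let $\Delta f(x)=\frac1{2d}\sum_{|y-x|=1}f(y)-f(x)$ and $J=q(-\Delta)$, where
$q(r)=\sum_{j=k}^Kq_jr^j$. We assume $k\ge2$, $q_k>0$ and $q>0$ on $(0,2]$. The membrane
model is $q(r)=r^2$. Put $s=d-2k$. We treat two settings together.
\begin{itemize}
\item[(sup)] $d\ge2k+1$ and $D=\R^d$. The measure $P_N=P$ is the centred Gaussian measure on
$\R^{\Z^d}$ with covariance $G_N=G=J^{-1}$. We set $\sigma_N^2=G(0,0)$.
\item[(crit)] $d=4$, $J=\Delta^2$ and $D=(-1,1)^4$. The measure $P_N$ is centred Gaussian,
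the field is zero outside $[-N,N]^4$, and the covariance $G_N$ is the inverse of the
restriction of $J$ to this box. We set $\sigma_N^2=\frac8{\pi^2}\log N$.
\end{itemize}
Let $V\subset D$ be compact and convex with nonempty interior, let $V_N=NV\cap\Z^d$, and
\[
\Omega_N^+=\{\varphi_x\ge0\ \ \forall x\in V_N\},\qquad
P_N^+=P_N(\,\cdot\,|\,\Omega_N^+),\qquad m_N(x)=E_N^+\varphi_x .
\]
The object of this paper is the fluctuation field
\[
\Phi_N(x)=N^{s/2}\,(\varphi-m_N)(\lfloor Nx\rfloor),\qquad x\in D .
\]

To describe its limit, let $\cH$ be the completion of $C_c^\infty(D)$ for the scalar product
\[
\cE(f,h)=\kappa\int\nabla^kf\cdot\nabla^kh\,dx,\qquad \kappa=q_k(2d)^{-k},
\]
with norm $\|\cdot\|$. Elements of $\cH$ are taken quasi-continuous. Write $\Delta_c$ for the
Laplacian of $\R^d$, $g$ for the Dirichlet Green's function of $\kappa(-\Delta_c)^k$ in $D$,
and $g\nu=\int g(\cdot,y)\,\nu(dy)$. Let $u$ minimise $\|h\|$ among the $h\in\cH$ with
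$h\ge1$ a.e.\ on $V$. Then $u=g\mu$ for a positive measure $\mu$, the equilibrium measure. It
is carried by the closed \emph{contact set}
\[
S=\{x\in V: u(x)=1\}
\]
(Lemma \ref{l:obstacle}). Let $\Pi_S$ be the orthogonal projection of $\cH$ onto
\[
\cH_S=\{f\in\cH: f=0\ \ \mu\text{-a.e.}\}.
\]
Finally, let $\Phi^S$ be the centred Gaussian random distribution with
$\var\langle\Phi^S,\rho\rangle=\|\Pi_S\,g\rho\|^2$ for $\rho\in C_c^\infty(D)$. Without the
projection this would be the continuum field with covariance $g$.

\begin{theorem}\label{t:main}
There is $\delta_0>0$ with the following property. Assume one of
\begin{itemize}
\item[(i)] setting {\rm(sup)} and $V=[-1,1]^d$;
\item[(ii)] setting {\rm(sup)}, $G\ge0$, and $V$ the closed unit ball;
\item[(iii)] setting {\rm(crit)} and $V=[-\delta,\delta]^4$ with $0<\delta\le\delta_0$.
\end{itemize}
Then, under $P_N^+$, the field $\Phi_N$ converges in law to $\Phi^S$ in $H^{-r}_{\rm loc}(D)$
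for every $r>s/2$. All moments of $\langle\Phi_N,\rho\rangle$, $\rho\in C_c^\infty(D)$,
converge as well.
\end{theorem}

Case (i) contains all models of \cite{Sa,Ku07} with $k\ge2$, and it does not need the
positivity assumption made there. The condition $G\ge0$ in (ii) follows from that assumption,
and holds for the membrane model.

The limit is described in Proposition \ref{p:contact}. For the cubes, $S$ lies in the faces
of codimension $2k-1$, and the covariance of $\Phi^S$ is the Dirichlet Green's function $g_S$
of $D\setminus S$. Thus the wall holds a membrane along part of the faces of codimension
three, and nowhere else. For the ball, $S$ is the sphere and $\cH_S$ consists of the
functions with zero trace on it. The wall then fixes the height of the interface on the
sphere, but not its slope.

The proof needs the leading order of $m_N$, which is given by $u$. Set
\[
a_N=\sqrt{4k\,\sigma_N^2\log N}.
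\]

\begin{theorem}\label{t:height}
In both settings, for every $V$ as above and every closed cube $A\subset D$,
\[
\frac1{a_N\,|NA\cap\Z^d|}\sum_{x\in NA\cap\Z^d}\varphi_x\longrightarrow
\frac1{|A|}\int_Au\,dx\qquad\text{in $P_N^+$-probability.}
\]
\end{theorem}

For the ball in setting (sup) this is a special case of \cite{FFM}, where it is also noted
that $u$ is not flat for the membrane model. We give a proof because we need the statement in
the energy norm and in $d=4$. In cases (i)--(iii) we have $u>1$ in the interior of $V$.
Consequently Theorem 1.2 of \cite{Ku07}, which asserts the limit $1$, is not valid for
$k\ge2$. (The identity $h_0=1$ on $V$ used in Section 4 there is special to $k=1$.)

In the critical dimension we can also describe the field on the lattice scale.

\begin{theorem}\label{t:path}
Assume {\rm(iii)}. Let $O$ be an open cube with closure in $D\setminus S$, and let $O_N$ be
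lattice cubes with $O_N/N\to O$. One can construct $\varphi\sim P_N^+$ together with two
independent fields $\xi_N$ and $\psi_N$ such that, with probability tending to one,
\[
\varphi=m_N+\xi_N+\psi_N\quad\text{on }O_N .
\]
Here $\xi_N$ is the unconditioned membrane model on $O_N$ with zero boundary values. The
field $\psi_N(\lfloor N\cdot\rfloor)$ converges in law, locally uniformly on $O$, to a
continuous centred Gaussian field with covariance $g_S-g_O$, where $g_O$ is the Dirichlet
Green's function of $O$.
\end{theorem}

Section 2 contains the variance inequality, and Section 3 the proof of Theorem
\ref{t:height}. In Section 4 we show that the directions orthogonal to $\cH_S$ are frozen and
that those supported away from $S$ fluctuate freely. This holds for every $V$. It gives the
scaling limit whenever $C_c^\infty(D\setminus S)$ is dense in $\cH_S$, and the restriction
$\delta\le\delta_0$ is used only to check this density. We do not identify the limit for
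arbitrary $V$. Section 5 treats the ball and Section 6 proves Theorem \ref{t:path}. The
analytic facts are collected in Section 7. Constants $c,C>0$ never depend on $N$, and $N$ is
always large.

\section{A variance inequality}

In this section $\Lambda$ is a finite set and $Z$ is a centred Gaussian vector in
$\R^\Lambda$ with invertible covariance $\Gamma$. Put $(h,h')=h\cdot\Gamma^{-1}h'$ and
$|h|^2=(h,h)$. Let $Q$ be the law of $Z$ given $Z\ge0$, let $m$ be its mean, and let
$\nu=\Gamma^{-1}m$. For $\theta\in[0,1]^\Lambda$, let $\|\theta\|_{\rm op}$ be the norm of the
pointwise multiplication $h\mapsto\theta h$ on $(\R^\Lambda,|\cdot|)$.

\begin{proposition}\label{p:var}
The quantity $R^2=-2\log P(Z\ge0)-|m|^2$ is nonnegative, and
\[
\var_Q\Big(\sum_{x\in\Lambda}\theta_x\nu_xZ_x\Big)\le\|\theta\|_{\rm op}^2\,R^2
\qquad\text{for all }\theta\in[0,1]^\Lambda .
\]
\end{proposition}

The vector $\nu$ is the mean force exerted by the wall. The inequality says that if nearly
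all the cost of positivity is spent on shifting the field, then the field is rigid where this
force acts. We use F\"ollmer's representation of the entropy \cite{Fo,Le} to turn the
conditioning into an obstacle problem for a drift. The way we perturb that problem is
inspired by Mignot's differentiation of deterministic variational inequalities \cite{Mi}.

\begin{proof}
Let $W$ be a Brownian motion in $\R^\Lambda$ with $W_1\sim Z$. Consider the Hilbert space of
progressively measurable processes with scalar product
$[w,w']=E\int_0^1(w_t,w_t')\,dt$ and norm $[\![w]\!]$. We regard vectors as constant
processes. The set
\[
\mathcal C=\Big\{w:\ W_1+\int_0^1w_t\,dt\ge0\ \text{ a.s.}\Big\}
\]
is convex. Since the constraint is coordinatewise, more is true:
\begin{equation}\label{e:stable}
w,w'\in\mathcal C\quad\Longrightarrow\quad w+\theta(w'-w)\in\mathcal C .
\end{equation}

Fix $h\in\R^\Lambda$ and let $p_t(z)=P(z+W_1-W_t\ge0)$. For a drift $v$, the law of
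$W_1+\int_0^1v_t\,dt$ has relative entropy at most $\frac12[\![v]\!]^2$ with respect to the
law of $W_1$ \cite{Fo,Le}. If $w\in\mathcal C$ and $v=w-h$, this law is carried by a set of
Gaussian measure $p_0(h)$. Hence $[\![w-h]\!]^2\ge-2\log p_0(h)$.

This bound is attained. Brownian motion started at $h$ and conditioned to be nonnegative at
time $1$ is a weak solution of
\[
dY_t=dW_t+\Gamma\nabla\log p_t(Y_t)\,dt,\qquad Y_0=h .
\]
The drift is locally Lipschitz on $[0,1)\times\R^\Lambda$, so the solution is pathwise unique
and strong. The process $w_t^h=h+\Gamma\nabla\log p_t(Y_t)$ lies in $\mathcal C$, and It\^o's
formula for $\log p_t(Y_t)$ gives $[\![w^h-h]\!]^2=-2\log p_0(h)$. So $w^h$ is the point of
$\mathcal C$ nearest to $h$, and therefore
\begin{equation}\label{e:vi}
[w^h-h,\,w-w^h]\ge0\qquad\text{for all }w\in\mathcal C .
\end{equation}
Moreover $m^h=E\int_0^1w^h_t\,dt=EY_1$ is the mean of the probability measure proportional to
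$e^{(h,z)}Q(dz)$. In particular $[\![w^0-m]\!]^2=[\![w^0]\!]^2-|m|^2=R^2$, which is thus
nonnegative.

Let $L(z)=\sum_x\theta_x\nu_xz_x$ and take $h=-t\,\Gamma(\theta\nu)$ with $t>0$, so that
$(h,z)=-tL(z)$. Then
\[
\gamma(t):=L(m)-L(m^h)=t\var_Q(L)+O(t^2).
\]
Put $\eta=w^h-w^0$. Adding (\ref{e:vi}) for $h$ with $w=w^0$ and for $0$ with $w=w^h$ gives
$[\![\eta]\!]^2\le[h,\eta]=t\gamma(t)$. By (\ref{e:stable}) we may also use
$w=w^0+\theta\eta$ in the inequality for $0$. Since $[m,\theta\eta]=-\gamma(t)$, this yields
\[
0\le[w^0,\theta\eta]=-\gamma(t)+[w^0-m,\theta\eta]
\le-\gamma(t)+R\,\|\theta\|_{\rm op}\sqrt{t\gamma(t)} .
\]
Hence $\gamma(t)/t\le\|\theta\|_{\rm op}^2R^2$. Now let $t\to0$.
\end{proof}

\section{Proof of the height estimate}

Let $\cH_N$ be the completion of the finitely supported functions (in setting (crit), the
functions supported in $[-N,N]^4$) for $\langle h,h'\rangle_N=h\cdot Jh'$. Its reproducing
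kernel is $G_N$. For $f\in C_c^\infty(D)$ put $f_N=N^{-s/2}f(\cdot/N)$. By Taylor's formula,
\begin{equation}\label{e:taylor}
Jf_N=N^{s/2-d}\big(\kappa(-\Delta_c)^kf(\cdot/N)+o(1)\big)\ \text{ uniformly},
\qquad\|f_N\|_N\to\|f\| .
\end{equation}
As in \cite{KS}, we say that a bounded sequence $h_N\in\cH_N$ converges \emph{weakly} to
$h\in\cH$ if $\langle h_N,f_N\rangle_N\to\cE(h,f)$ for all $f\in C_c^\infty(D)$. It converges
\emph{strongly} if also $\|h_N\|_N\to\|h\|$. The usual rules follow from the density of
$C_c^\infty(D)$. Bounded sequences have weakly convergent subsequences, the norm is weakly
lower semicontinuous, strong limits are linear, and the scalar product of a weakly and a
strongly convergent sequence converges.

We use three facts about $P_N^+$. First, Gaussian regression on $\varphi|_{V_N}$ gives
$m_N=G_N\mu_N$ for a function $\mu_N$ supported in $V_N$. Second, for $y\in V_N$ let $\pi_y$
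be the conditional density of $\varphi_y$ at $0+$ given the other coordinates, and put
$\pi_y=0$ for $y\notin V_N$. Integration by parts in $\varphi_y$ gives
\begin{equation}\label{e:ibp}
E_N^+[\Psi\,(J\varphi)_y]=E_N^+[\partial_y\Psi]+E_N^+[\Psi|_{\varphi_y=0}\,\pi_y]
\end{equation}
for smooth local $\Psi$ which, with their derivatives, grow at most polynomially. (In setting
(crit), $y$ belongs to the box.) In particular $\mu_N(y)=E_N^+\pi_y\ge0$. Third, $\Omega_N^+$
is convex. The Brascamp--Lieb inequality \cite{BL}, applied to $P_N^+$ and to its exponential
tilts, therefore gives for finitely supported $\nu$
\begin{equation}\label{e:bl}
\var_N^+(\nu\cdot\varphi)\le\nu\cdot G_N\nu,\qquad
E_N^+e^{\nu\cdot(\varphi-m_N)}\le e^{\nu\cdot G_N\nu/2}.
\end{equation}

Define
\[
\lambda_N=a_NN^{s/2},\qquad I_N=-\log P_N(\Omega_N^+),\qquad
\hat\mu_N=\frac1{a_NN^s}\sum_y\mu_N(y)\,\delta_{y/N}.
\]

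\begin{proposition}\label{p:mean}
We have $2I_N/\lambda_N^2\to\|u\|^2$, and $m_N/\lambda_N\to u$ strongly. Consequently
$2I_N-\|m_N\|_N^2=o(\lambda_N^2)$, and $\hat\mu_N\to\mu$ weakly as measures.
\end{proposition}

We begin with the upper bound on $I_N$, by a standard argument (compare \cite{FFM}). Fix
$\eps>0$. By Lemma \ref{l:obstacle} there is $f\in C_c^\infty(D)$ with $f\ge1$ on $V$ and
$\|f\|\le\|u\|+\eps$. Let $b=(1+\eps)a_N$ and $h=bf(\cdot/N)=(1+\eps)\lambda_Nf_N$. If
$|\varphi-h|\le b$ on $V_N$, then $\Omega_N^+$ occurs. The Cameron--Martin formula for a
symmetric set, \v Sid\'ak's inequality \cite{Si} and Lemma \ref{l:green} give
\[
P_N(\Omega_N^+)\ge e^{-\|h\|_N^2/2}\prod_{x\in V_N}P_N(|\varphi_x|\le b)
\ge e^{-\|h\|_N^2/2}\,(1-N^{-2k})^{|V_N|}.
\]
Since $N^s=o(\lambda_N^2)$, this and the first assertion of Proposition \ref{p:var} show
\begin{equation}\label{e:upper}
\|m_N\|_N^2\le2I_N\le(\|u\|^2+o(1))\lambda_N^2 .
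\end{equation}

For the lower bound on the mean we condition outside small boxes, as in \cite{BDZ,Ku07}. The
conditional means may be negative. Convexity allows us to average them all the same. Let
$B=[-L,L]^d\cap\Z^d$ with $L\ge1$, and let $\xi$ be the centred Gaussian field on $B$ with
covariance $G^B=(J|_{B\times B})^{-1}$.

\begin{lemma}\label{l:box}
Let $p$ be a probability vector on $\{x:x+B\subset V_N\}$. Put
\[
\beta=L^d\lambda_N^2\max_xp_x,\qquad T=\max_{y\in B}\sum_xp_x\,m_N(x+y).
\]
Then $P\big(\min_B\xi<-T-C\sigma_N\sqrt\beta\big)\le C\beta$, with $C$ independent of $L$ and
$p$.
\end{lemma}

\begin{proof}
The function $F(h)=-\log P(\xi+h\ge0\text{ on }B)$ is nonnegative, and convex by Pr\'ekopa's
theorem. Let $\Pi_x=G^{x+B}J$ be the orthogonal projection of $\cH_N$ onto the functions
supported in $x+B$. Under $P_N$, given the field outside $x+B$, the field inside is
$\varphi-\Pi_x\varphi$ plus an independent copy of $\xi$.

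Let $X$ be the part of $\supp p$ in one residue class modulo $(2L+K+1)\Z^d$. The boxes $x+B$,
$x\in X$, are conditionally independent given the $\sigma$-field $\mathcal G$ of their
complement. The relative entropy of $P_N^+$ with respect to $P_N$ on $\mathcal G$ is
nonnegative, and it equals $I_N+E_N^+\log P_N(\Omega_N^+|\mathcal G)$. With Jensen's
inequality we get
\[
I_N\ge\sum_{x\in X}E_N^+F\big((\varphi-\Pi_x\varphi)(x+\cdot)\big)\ge\sum_{x\in X}F(h^x),
\qquad h^x=(m_N-\Pi_xm_N)(x+\cdot).
\]
The ranges of the $\Pi_x$, $x\in X$, are orthogonal, so
$\sum_{x\in X}\|\Pi_xm_N\|_N^2\le\|m_N\|_N^2$. Summing over the classes and using
(\ref{e:upper}),
\[
\sum_xp_xF(h^x)\le C\beta,\qquad\sum_xp_x\|\Pi_xm_N\|_N^2\le C\beta .
\]
Let $\bar h=\sum_xp_xh^x$. By convexity $F(\bar h)\le C\beta$. For $z\in V_N$ we have
$|\Pi_xm_N(z)|\le G_N(z,z)^{1/2}\|\Pi_xm_N\|_N$, so $\bar h\le T+C\sigma_N\sqrt\beta$ on $B$.
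The probability in the lemma is therefore at most $1-e^{-F(\bar h)}\le C\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:mean} and Theorem \ref{t:height}]
Let $h$ be a weak limit of $m_N/\lambda_N$ along a subsequence. Take a smooth probability
density $\rho$ with compact support in the interior of $V$, and $p_x$ proportional to
$\rho(x/N)$. If $L=o(N)$, Lemma \ref{l:conv}(a) gives $T/a_N\to\int\rho h$. Moreover
$\beta\le CL^dN^{-2k}a_N^2$. Suppose that $\int\rho h<t<1$ for some $t>0$.

In setting (sup), fix $L$ with $G^B(0,0)>t^2G(0,0)$, which Lemma \ref{l:green} allows. Then
$P(\xi_0<-ta_N)\ge N^{-2k+c}$, whereas Lemma \ref{l:box} bounds this probability by
$CN^{-2k}\log N$. In setting (crit), take $L=\lfloor N/\log N\rfloor$, so that
$\beta\le C(\log N)^{-2}$. Lemma \ref{l:box} gives $P(\min_B\xi<-ta_N)\to0$. However
$a_N=\frac8\pi\log N$, and $-\min_B\xi/\log L\to\frac8\pi$ in probability by \cite{Ku09} (see
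also \cite[Theorem 1.1]{Sc}).

Both cases are contradictory, so $h\ge1$ a.e.\ on $V$. By (\ref{e:upper}), $\|h\|\le\|u\|$.
Hence $h=u$, and both inequalities in (\ref{e:upper}) are asymptotically equalities. This
proves the first two claims of the proposition. For $f\in C_c^\infty(D)$,
\[
\int f\,d\hat\mu_N=\langle f_N,m_N/\lambda_N\rangle_N\longrightarrow\cE(f,u)=\int f\,d\mu,
\]
which proves the convergence of the positive measures $\hat\mu_N$. Finally apply Lemma
\ref{l:conv}(a) to $\rho=1_A$. The expectation of the average in Theorem \ref{t:height}
converges to the stated limit, and its variance is $O(\lambda_N^{-2})$ by (\ref{e:bl}).
\end{proof}

\section{Proof of the scaling limit}

For $h=G_N\nu$ with $\nu$ finitely supported, put $X_N(h)=\nu\cdot(\varphi-m_N)$. This is
linear in $h$, and (\ref{e:bl}) says that $E_N^+X_N(h)^2\le\|h\|_N^2$. For
$\theta\in C_c^\infty(D)$, let $M_\theta$ denote multiplication by $\theta(\cdot/N)$ on
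$\cH_N$ and by $\theta$ on $\cH$. These operators are bounded uniformly in $N$ by Lemma
\ref{l:conv}(b). Note that $M_\theta^*m_N=G_N(\theta(\cdot/N)\mu_N)$.

\begin{lemma}\label{l:frozen}
For every $\theta\in C_c^\infty(D)$ we have $X_N(M_\theta^*m_N/\lambda_N)\to0$ in
$L^2(P_N^+)$.
\end{lemma}

\begin{proof}
By linearity we may assume $0\le\theta\le1$. Apply Proposition \ref{p:var} to
$Z=\varphi|_{V_N}$. Then $\nu=\mu_N$ and $R^2=2I_N-\|m_N\|_N^2$, which is $o(\lambda_N^2)$ by
Proposition \ref{p:mean}. The norm $|h|$ is the least $\cH_N$-norm of an extension of $h$.
Hence $\|\theta(\cdot/N)\|_{\rm op}$ is at most the norm of $M_\theta$ on $\cH_N$.
\end{proof}

Call $f\in C_c^\infty(D)$ \emph{free} if there are numbers $\tau_N\in(0,1]$ with
\begin{equation}\label{e:free}
\tau_N^{-2}\sum_{y\in V_N}f_N(y)^2\,P_N^+(\varphi_y\le\tau_N)\longrightarrow0 .
\end{equation}

\begin{lemma}\label{l:clt}
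If $f$ is free, then $X_N(f_N)$ converges in law to $\mathcal N(0,\|f\|^2)$.
\end{lemma}

\begin{proof}
We use Stein's method with a vector field that is tangent to the wall. Fix a smooth
$\chi:[0,\infty)\to[0,1]$ with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. Let
$Y_y=f_N(y)\chi(\varphi_y/\tau_N)$ for $y\in V_N$ and $Y_y=f_N(y)$ otherwise. Write $Y_y'$ and
$Y_y''$ for the derivatives in $\varphi_y$. Since $J$ is bounded on $\ell^2$, (\ref{e:free})
gives
\begin{equation}\label{e:Y}
E_N^+\|Y-f_N\|_N^2\to0,\qquad E_N^+\sum_y(Y_y')^2\to0 .
\end{equation}
Put $\Xi=\sum_y\big(Y_y(J\varphi)_y-Y_y'\big)$. The boundary terms in (\ref{e:ibp}) vanish, so
\begin{equation}\label{e:dual}
E_N^+[\Psi\,\Xi]=E_N^+\sum_yY_y\,\partial_y\Psi .
\end{equation}
Take $\Psi=\Xi$. We have $\partial_y\Xi=(JY)_y+Y_y'(J\varphi)_y-Y_y''$. Using (\ref{e:ibp})
once more, for $Y_yY_y'$, we find
\[
E_N^+\Xi^2=E_N^+\|Y\|_N^2+E_N^+\sum_y(Y_y')^2\longrightarrow\|f\|^2 .
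\]
With $X=X_N(f_N)$, (\ref{e:dual}) also gives
$E_N^+[X\Xi]=E_N^+\langle Y,f_N\rangle_N\to\|f\|^2$. As $E_N^+X^2\le\|f_N\|_N^2$, it follows
that $E_N^+(X-\Xi)^2\to0$. Now take $\Psi=e^{itX}$ in (\ref{e:dual}) and use (\ref{e:Y}). The
function $\phi_N(t)=E_N^+e^{itX}$ satisfies $\phi_N'(t)=-t\|f\|^2\phi_N(t)+o(1)$, locally
uniformly in $t$. Hence $\phi_N(t)\to e^{-t^2\|f\|^2/2}$.
\end{proof}

\begin{lemma}\label{l:away}
Let $A\subset V\setminus S$ be compact. There is $\eps>0$ such that
\begin{equation}\label{e:away}
m_N(y)\ge(1+\eps)a_N,\qquad P_N^+(\varphi_y\le1)\le N^{-2k(1+\eps)}
\end{equation}
for all but $o(N^s)$ sites $y\in NA$. In setting {\rm(crit)} there are thus no exceptions.
In both settings, every $f\in C_c^\infty(D\setminus S)$ is free.
\end{lemma}

\begin{proof}
By lower semicontinuity, $u\ge1+3\eps$ on $A$ for some $\eps>0$. Let $U$ be an open
neighbourhood of $A$ with compact closure in $D\setminus S$. Then $\hat\mu_N(U)\to0$. Split
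\[
\frac{m_N(y)}{a_N}=\int N^sG_N(y,Nz)\,\hat\mu_N(dz)
\]
into the integrals over $U^c$ and over $U$. By Lemma \ref{l:green}, the first equals
$u(y/N)+o(1)$, uniformly in $y\in NA$.

In setting (crit), $G_N\ge-C$ on $V_N\times V_N$, so the second integral is at least $-o(1)$.
In setting (sup), the negative part of $G(0,\cdot)$ has finite support. The negative part of
the second integral, summed over $y$, is then at most $CN^s\hat\mu_N(U)=o(N^s)$. So it exceeds
$\eps$ at only $o(N^s)$ sites.

This proves the first inequality. The second follows from it by (\ref{e:bl}) and
$G_N(y,y)\le\sigma_N^2+C$. Finally take $A=V\cap\supp f$ and $\tau_N=1$. The sum in
(\ref{e:free}) is at most $CN^{-s}\big(o(N^s)+N^{d-2k(1+\eps)}\big)$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The space $\cH_S$ contains a dense set of free functions. In cases (i) and (iii) this follows
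from Lemma \ref{l:away} and Proposition \ref{p:contact}(a). In case (ii) it follows from
Lemma \ref{l:ball} and Proposition \ref{p:contact}(b). Next,
$\cE(f,M_\theta^*u)=\int\theta f\,d\mu$. Hence the orthogonal complement of the linear space
$\{M_\theta^*u:\theta\in C_c^\infty(D)\}$ is $\cH_S$, and this space is dense in
$\cH_S^\perp$.

Let $\rho\in C_c^\infty(D)$. By Lemma \ref{l:conv}(a),
$\langle\Phi_N,\rho\rangle=X_N(h_N)$ with $h_N\to g\rho$ strongly. Given $\eps>0$, choose a
free $f$ and a function $\theta$ with
\[
\|\Pi_Sg\rho-f\|<\eps,\qquad\|(1-\Pi_S)g\rho-M_\theta^*u\|<\eps .
\]
By Proposition \ref{p:mean} and Lemma \ref{l:conv}(c),
$M_\theta^*m_N/\lambda_N\to M_\theta^*u$ strongly. Therefore
\[
\limsup_{N\to\infty}E_N^+\big(X_N(h_N)-X_N(f_N)-X_N(M_\theta^*m_N/\lambda_N)\big)^2
\le4\eps^2 .
\]
Apply Lemmas \ref{l:frozen} and \ref{l:clt} and let $\eps\to0$. This shows that
$\langle\Phi_N,\rho\rangle$ converges in law to $\mathcal N(0,\|\Pi_Sg\rho\|^2)$. By linearity
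in $\rho$ all finite-dimensional distributions converge, and by (\ref{e:bl}) so do the
moments.

It remains to prove tightness. Let $\zeta\in C_c^\infty(D)$ and $s/2<r'<\min(r,d/2)$. By
(\ref{e:bl}), $E_N^+\|\zeta\Phi_N\|_{H^{-r'}}^2$ is at most the corresponding expectation for
the unconditioned field. By Lemma \ref{l:green}, the latter is at most
\[
C\iint_{(\supp\zeta)^2}|x-y|^{2r'-d}\,|x-y|^{-s}\big(1+\big|\log|x-y|\big|\big)\,dx\,dy
<\infty .
\]
Rellich's theorem now gives tightness in $H^{-r}_{\rm loc}(D)$.
\end{proof}

\section{The slope at a spherical wall}

For the ball, Lemma \ref{l:away} is not enough, because functions vanishing near the sphere
cannot approximate a nonzero normal derivative. We show that the force of the wall is
confined to a very thin layer.

\begin{lemma}\label{l:ball}
In case {\rm(ii)}, every $f\in C_c^\infty(\R^d)$ that vanishes on $\partial V$ is free.
\end{lemma}

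\begin{proof}
Put $\ell=\log N$ and $\eta=\ell^{-2/3}$. We first show that
\begin{equation}\label{e:hopf}
m_N(y)\ge(1+c\eta)\,a_N\qquad\text{for }|y|\le(1-\eta)N .
\end{equation}
Write $g(x)=g(0,x)$. Fix a smooth radial probability density $\rho$ supported in the unit
ball, and set $\rho_\ell=\ell^d\rho(\ell\,\cdot)$, $\tilde g=g*\rho_\ell$ and
$v=\tilde g*\hat\mu_N$.

For $|x|\le1-2/\ell$, apply Lemma \ref{l:box} with $L=\lfloor\ell\rfloor$ and $p_z$
proportional to $\rho_\ell(z/N-x)$. Then $\beta\le C\ell^{2d+1}N^{-2k}$. By Lemma
\ref{l:green}, $G^B(0,0)\ge G(0,0)-C/\ell$. The Gaussian tail of $\xi_0$ therefore forces
\[
T\ge a_N(1-C\log\ell/\ell).
\]
Inserting the expansion of Lemma \ref{l:green} into $m_N=G\mu_N$ gives
$T/a_N=v(x)+O(N^{-1/2})$, uniformly in $x$. Thus $v\ge1-C\log\ell/\ell$ on
$\{|x|\le1-2/\ell\}$.

Since $k\ge2$, we have $-\Delta_cg=c|x|^{-s-2}$ with $c>0$. Also $\hat\mu_N(V)\to\mu(V)>0$.
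Hence $-\Delta_cv\ge c$ on $V$, and the minimum principle gives
\[
v(x)\ge1-C\log\ell/\ell+c\big((1-2/\ell)^2-|x|^2\big)\ge1+c'\eta
\qquad\text{for }|x|\le1-\eta .
\]

We now compare $m_N(y)/a_N$ with $v(y/N)$. If $|y-z|>\ell$, then Lemma \ref{l:green} and the
superharmonicity of $g$ give $N^sG(y,z)\ge(1-C/\ell)\,\tilde g((y-z)/N)$. The sites with
$|y-z|\le\ell$ contribute a nonnegative amount to $m_N(y)$, because $G\ge0$. They contribute
at most $C\ell^{s+d}N^{-s/2}$ to $v(y/N)$, because $\tilde g\le C\ell^s$ and
$\max\mu_N\le\|Jm_N\|_{\ell^2}\le C\lambda_N$. This proves (\ref{e:hopf}).

Take $\tau_N=1/a_N$. For $|y|\le(1-\eta)N$, (\ref{e:hopf}) and (\ref{e:bl}) give
$P_N^+(\varphi_y\le\tau_N)\le CN^{-2k}e^{-c\ell^{1/3}}$. These sites contribute $o(1)$ to
(\ref{e:free}).

For the other sites we use
\begin{equation}\label{e:layer}
P_N^+(\varphi_y\le1/a_N)\le C\mu_N(y)/a_N+N^{-d},\qquad y\in V_N .
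\end{equation}
Indeed, the conditional density of $\varphi_y$ is $\pi_y\exp(-bt-J(0,0)t^2/2)$ for $t\ge0$,
where $b=(J\varphi)_y-J(0,0)\varphi_y$ depends only on the other coordinates. The event
$\{b\ge-Ma_N\}$ thus contributes at most $e^M\mu_N(y)/a_N$. If $b<-Ma_N$ and
$\varphi_y\le1/a_N$, then $(J\varphi)_y\le-Ma_N+1$. As $E_N^+(J\varphi)_y\ge0$, this has
probability at most $N^{-d}$ by (\ref{e:bl}), provided the constant $M$ is large.

The right side of (\ref{e:layer}) sums to $O(N^s)$ over $V_N$. In the layer
$(1-\eta)N<|y|\le N$ we have $f_N(y)^2\le C\eta^2N^{-s}$. So the layer contributes at most
$Ca_N^2\eta^2\le C\ell^{-1/3}$ to (\ref{e:free}).
\end{proof}

\section{Proof of Theorem \ref{t:path}}

Let $\varphi\sim P_N^+$, and let $\psi'=\varphi-G^{O_N}J\varphi$ be the discrete biharmonic
extension into $O_N$ of its values outside. Let $\xi_N$ be an independent membrane model on
$O_N$, and set $\tilde\varphi=\psi'+\xi_N$. Given the values outside $O_N$, the law of
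$\varphi$ is that of $\tilde\varphi$ conditioned to be nonnegative on $O_N\cap V_N$. The total
variation distance between the two fields is therefore at most
$\sum_{y\in O_N\cap V_N}P(\tilde\varphi_y<0)$.

By Lemma \ref{l:away}, the bounds (\ref{e:away}) hold at every $y\in O_N\cap V_N$. Taking
$\Psi=1-\chi(\varphi_y)$ in (\ref{e:ibp}), we get
\[
\mu_N(y)\le E_N^+\big[(C+|(J\varphi)_y|)\,1_{\{\varphi_y\le1\}}\big]\le N^{-4-\eps}.
\]
In the last step we used H\"older's inequality, together with the fact that every $L^p$-norm
of $(J\varphi)_y$ is $O(\log N)$, by (\ref{e:bl}) and $\mu_N(y)\le Ca_N$. Since
$|G^{O_N}|\le C\log N$, it follows that $G^{O_N}\mu_N\to0$ uniformly. Thus
$E\tilde\varphi_y=m_N(y)-G^{O_N}\mu_N(y)=m_N(y)+o(1)$.

By (\ref{e:bl}), $\psi_y'-E\psi'_y$ is sub-Gaussian with variance parameter
$G_N(y,y)-G^{O_N}(y,y)$. So $\tilde\varphi_y-E\tilde\varphi_y$ is sub-Gaussian with parameter
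$G_N(y,y)$, and $P(\tilde\varphi_y<0)\le N^{-4(1+\eps)}$ on $O_N\cap V_N$. The total variation
distance tends to zero. This gives the coupling, with $\psi_N=\psi'-m_N$.

Up to the uniformly small term $G^{O_N}\mu_N$, the field $\psi_N$ equals the discrete
biharmonic function $\psi'-E\psi'$. Lemma \ref{l:green}, applied to both cubes, shows that its
variance is bounded on $NA$ for every compact $A\subset O$. For a discrete biharmonic $h$, the
discrete Caccioppoli and Sobolev inequalities give the standard interior estimate
\[
\max_{NA}\,(|h|+N|\nabla h|)^2\le CN^{-4}\sum_{NA'}h^2,
\]
where $A'\subset O$ is a compact neighbourhood of $A$. Hence $\psi_N(\lfloor N\cdot\rfloor)$
is tight for locally uniform convergence, with continuous limits.

Tested against $\rho\in C_c^\infty(O)$, the field $\xi_N$ converges to a Gaussian field with
covariance $g_O$. By Theorem \ref{t:main}, $\xi_N+\psi_N$ converges to one with covariance
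$g_S$. The two summands are independent, so dividing the characteristic functions identifies
the limit of $\psi_N$. \qed

\section{Green's function and the contact set}

Let $g_s(x)=|x|^{-s}/s$ for $s>0$, and $g_0(x)=-\log|x|$. Then
$g(x,y)=c_0\,g_s(x-y)+r(x,y)$ with $c_0>0$. In setting (sup), $r=0$. In setting (crit), $r$
is smooth on $D\times D$ and biharmonic in each variable.

\begin{lemma}\label{l:green}
In both settings, $N^sG_N(\lfloor Nx\rfloor,\lfloor Ny\rfloor)\to g(x,y)$ locally uniformly
off the diagonal of $D\times D$. In setting {\rm(sup)},
\[
G(0,x)=g(0,x)+O(|x|^{-s-1}),\qquad 0\le G(0,0)-G^B(0,0)\le CL^{-s}.
\]
In setting {\rm(crit)}, for every compact $A\subset D$,
\[
\Big|G_N(x,y)-\frac8{\pi^2}\log\frac N{1+|x-y|}\Big|\le C_A\qquad(x,y\in NA).
\]
\end{lemma}

\begin{proof}
Setting (crit) is Theorem 1.4 of \cite{Sc} and its proof, in our normalisation. In setting
(sup) the leading term is Lemma 5.1 of \cite{Sa}. The Fourier symbol of $G$ is smooth away
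from $0$. Near $0$ it differs from $\kappa^{-1}|\omega|^{-2k}$ by a function whose derivatives
of order $j$ are $O(|\omega|^{2-2k-j})$. The usual dyadic decomposition gives the error term,
and also $|\nabla^jG(0,x)|\le C_j(1+|x|)^{-s-j}$.

The difference $G(0,0)-G^B(0,0)$ is the squared distance in $\cH_N$ from $G(0,\cdot)$ to the
functions supported in $B$. Since $q(r)\asymp r^k$ on $[0,2]$, we have
$\|h\|_N\asymp\|\nabla^kh\|_{\ell^2}$. Cutting off $G(0,\cdot)$ smoothly at scale $L$ bounds
the difference by $C\sum_{|x|\ge cL}|x|^{-2s-2k}\le CL^{-s}$.
\end{proof}

\begin{lemma}\label{l:conv}
\begin{itemize}
\item[(a)] Let $A\subset D$ be compact and let $\rho$ be a Riemann integrable function
supported in $A$. Suppose that $\nu_N$ is supported in $NA$ and that
$\nu_N=N^{s/2-d}(\rho(\cdot/N)+o(1))$ uniformly. Then $G_N\nu_N\to g\rho$ strongly.
\item[(b)] For $\theta\in C_c^\infty(D)$, the operator $M_\theta$ is bounded on $\cH$, and on
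$\cH_N$ uniformly in $N$.
\item[(c)] If $h_N\to h$ strongly, then $M_\theta^*h_N\to M_\theta^*h$ strongly.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\nu_N\cdot f_N\to\int\rho f$. By Lemma \ref{l:green} and dominated convergence,
also $\nu_N\cdot G_N\nu_N\to\int\rho\,g\rho$.

(b) By the discrete Leibniz rule it suffices to show, for $j<k$ and fixed $C'$, that
\[
\|\nabla^jh\|_{\ell^2(|x|\le C'N)}\le CN^{k-j}\|\nabla^kh\|_{\ell^2}.
\]
In setting (crit) this is Poincar\'e's inequality. In setting (sup), split $h$ at frequency
$1/N$. The high part obeys the bound by Plancherel's identity. By the Cauchy--Schwarz
inequality and $2(k-j)<d$, the low part of $\nabla^jh$ is bounded pointwise by
$CN^{k-j-d/2}\|\nabla^kh\|_{\ell^2}$. The bound on $\cH$ follows by applying this to $f_N$.

(c) By (b) and density it suffices to take $h_N=f_N$. Then
$M_\theta^*f_N=G_N(\theta(\cdot/N)Jf_N)$, and (\ref{e:taylor}) and (a) apply.
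\end{proof}

\begin{lemma}\label{l:obstacle}
We have $u=g\mu$ for a nonzero positive measure $\mu$ of finite energy. This representative of
$u$ is lower semicontinuous and at least $1$ everywhere on $V$. The set $S$ is closed and
contains $\supp\mu$. Moreover $u$ is a limit in $\cH$ of functions in $C_c^\infty(D)$ that are
at least $1$ on $V$.
\end{lemma}

\begin{proof}
Minimality gives $\cE(u,f)\ge0$ whenever $f\ge0$ on $V$. So $\mu=\kappa(-\Delta_c)^ku$ is a
positive measure on $V$, and $u=g\mu$ is lower semicontinuous.

Let $x\in V$ with $u(x)<\infty$. The intersection of $V$ with a small ball around $x$ fills a
fixed fraction of that ball. As $g_s$ is superharmonic, the average of $g(\cdot,y)$ over this
intersection is at most $C(1+|g(x,y)|)$. By dominated convergence the averages of $u$ tend to
$u(x)$. Hence $u(x)\ge1$, and $S=V\cap\{u\le1\}$ is closed. For $f\in C_c^\infty(D\setminus S)$
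and small $t$, both functions $u\pm tf$ are admissible. Thus $\supp\mu\subset S$.

For the last claim take $\zeta\in C_c^\infty(D)$ equal to $1$ near $V$. Dilate $\zeta u$
slightly about an interior point of $V$ and mollify it. Approximate $(1-\zeta)u$ by
$(1-\zeta)f$ with $f\in C_c^\infty(D)$.
\end{proof}

The inclusion in part (a) below is known for Riesz kernels; see \cite{Ma}. What we need is the
density statement. It says that the wall exerts a force on essentially all of the contact set.

\begin{proposition}\label{p:contact}
\begin{itemize}
\item[(a)] In cases {\rm(i)} and {\rm(iii)}, $S$ is contained in the union of the closed faces
of $V$ of dimension $s+1$, and $\cH_S$ is the closure of $C_c^\infty(D\setminus S)$.
\item[(b)] In case {\rm(ii)}, $S=\partial V$, the measure $\mu$ is uniform on $\partial V$,
and $\cH_S$ is the closure of $\{f\in C_c^\infty(\R^d):f|_{\partial V}=0\}$.
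\end{itemize}
\end{proposition}

\begin{proof}
By uniqueness of $u$, the measure $\mu$ has all the symmetries of $V$.

\emph{Step 1: faces of large dimension.} Let $\Sigma$ be an affine subspace of dimension
$n\ge s+2$. For $x\in\Sigma$ and $x\ne y$,
\[
-\Delta_\Sigma\,g_s(x-y)=\frac{n-s-2}{|x-y|^{s+2}}
+(s+2)\frac{\dist(y,\Sigma)^2}{|x-y|^{s+4}}\ge0 ,
\]
and $g_s(\cdot-y)$ is superharmonic on $\Sigma$ for every $y$. Let $V=[-\delta,\delta]^d$, with
$\delta=1$ in case (i), and let $\Sigma$ be spanned by an open face $F$. If $n=d$, then
$n-s-2=2k-2>0$. If $n<d$, then by symmetry at least half of the mass of $\mu$ lies at distance
at least $\delta$ from $\Sigma$. In either case
\[
-\Delta_\Sigma(g_s*\mu)\ge c\,\delta^{-s-2}\mu(V)\qquad\text{on }F,
\]
with $c$ independent of $\delta$. In case (iii) and for $\delta\le\frac12$, the regular part
$r$ changes $-\Delta_\Sigma u$ by at most $C\mu(V)$. We choose $\delta_0$ so small that this
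term is dominated.

Then $u$ is strictly superharmonic on $F$ and at least $1$ there. So it cannot take the value
$1$ on $F$. This proves the inclusion in (a).

For the ball, the same argument with $n=d$ gives $S\subset\partial V$. By symmetry
$S=\partial V$ and $\mu$ is uniform. Thus $\cH_S$ is the space of functions with zero trace.
To approximate such a function, take smooth approximants and subtract smooth extensions of
their traces. This proves (b).

\emph{Step 2: faces of dimension $n=s+1$.} We use the Sobolev capacities $C_{j,2}$. A set of
$\sigma$-finite $(d-2j)$-dimensional Hausdorff measure has $C_{j,2}$-capacity zero
\cite[Section 5.1]{AH}. In particular the faces of dimension at most $s$ have
$C_{k,2}$-capacity zero, and so they carry no mass. By symmetry, $\mu(F)>0$ for every open face
$F$ of dimension $n$.

Fix such a face, and identify its span with $\R^n\times\{0\}\subset\R^{n+1}$. The point is that
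$g_s$ is a multiple of the Newtonian kernel of $\R^{n+1}$. Let
\[
v(x,t)=c_0\int_Fg_s\big((x-y,t)\big)\,\mu(dy).
\]
Since $\mu$ has finite energy, $v\in H^1_{\rm loc}(\R^{n+1})$. On $F$ we have
$u=v(\cdot,0)+w$, where $w$ is the contribution of $\mu|_{S\setminus F}$ and of $r$. The set
$S\setminus F$ is closed, so $w$ is real analytic on $F$.

By the Cauchy--Kovalevskaya theorem there is a harmonic function $z$, even in $t$, with
$z=1-w$ on $F$. We may take its domain $\mathcal O$ to be a union of balls centred on $F$ with
$\mathcal O\cap\{t=0\}=F$. Then $\mathcal O\cap\{t>0\}$ is connected. The function $U=v-z$ is
even in $t$, and
\[
U=u-1\ge0\ \text{ on }F,\qquad-\Delta_cU=c\,\mu|_F\ge0\ \text{ in }\mathcal O,\qquad
U=0\ \text{ on }F\cap\supp\mu .
\]
So $U$ solves the thin obstacle problem with zero obstacle. In particular it is continuous,
and its coincidence set is $S\cap F$. By the theorem of Focardi and Spadaro
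\cite[Theorem 1.1]{FS}, the relative boundary of the coincidence set of such a solution has
locally finite $(n-1)$-dimensional Hausdorff measure. As $n-1=s$, this boundary has
$C_{k,2}$-capacity zero.

Let $S_F$ be the relative interior of $S\cap F$. By odd reflection, $U|_{t\ge0}$ extends
harmonically across $S_F$. Thus $\mu$ has the real analytic density
$-c\,\partial_tU(x,0+)$ on $S_F$. If this density vanished on a component of $S_F$, unique
continuation would give $U=0$ on $\mathcal O\cap\{t>0\}$. Then $\mu(F)=0$, which is false.
Hence the density is positive Lebesgue-a.e.\ on $S_F$.

\emph{Step 3: approximation.} Clearly $\cH_S$ is closed and contains
$C_c^\infty(D\setminus S)$. Let $f\in\cH_S$. By Step 2, $f=0$ Lebesgue-a.e.\ on each $S_F$. We
claim that $f=0$ on $S_F$ outside a set of $C_{k,2}$-capacity zero.

Otherwise some compact subset of $S_F\cap\{f>0\}$, or of $S_F\cap\{f<0\}$, has positive
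capacity. It then carries a nonzero positive measure $\nu\in H^{-k}(\R^d)$
\cite[Chapter 2]{AH}. Mollifying $\nu$ along the span of $F$ gives absolutely continuous
measures on $S_F$ that converge to $\nu$ in $H^{-k}$. So $\int f\,d\nu=0$, a contradiction. By
Step 2 the rest of $S$ has capacity zero. Therefore $f=0$ $C_{k,2}$-quasi-everywhere on $S$.

For $1\le j\le k-1$ the set $S$ has $C_{k-j,2}$-capacity zero, since
$\dim S\le s+1<s+2j=d-2(k-j)$. We now apply Hedberg's spectral synthesis theorem
\cite[Theorem 1.1]{He}. It states that a function $h\in H^k(\R^d)$ is a limit of functions in
$C_c^\infty(\R^d\setminus S)$ if, for every $j\le k-1$, its derivatives of order $j$ vanish
$C_{k-j,2}$-quasi-everywhere on the closed set $S$. This applies to $h=\zeta f$, where
$\zeta\in C_c^\infty(D)$ equals $1$ near $V$. A further cutoff keeps the approximants supported
in $D$. Finally, $(1-\zeta)f$ is in the closure of $C_c^\infty(D\setminus S)$ by Lemma
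\ref{l:conv}(b). This proves (a).
\end{proof}

\end{document}
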